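\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}

\begin{document}

\title{The Metric Distortion of Kemeny's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voters and candidates are points of an unknown metric space, and each voter reports only a ranking of the candidates from nearest to farthest. How much farther from the voters, on average, can the winner of a voting rule be than the best candidate? The worst case of this ratio, the \emph{distortion} of the rule, has been analyzed for many classical rules. Kemeny's rule is a notable exception: to our knowledge, it was open whether its distortion is bounded by a constant.

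We determine it exactly. With $m \geq 3$ candidates, Kemeny's rule has distortion $5 - \frac{8}{m+1}$, however ties are broken. The proof uses the biased metrics of Charikar and Ramakrishnan to replace the unknown metric by one inequality for each cut of the candidate set, and one of their $(0,1,2,3)$-metrics is a worst case for every $m$. The upper bound applies to every pair of candidates in the Kemeny ranking. It needs only a local optimality condition, which can be reached in polynomial time. We also show that Dodgson's rule has constant distortion, while Young's rule has distortion $\Theta(m)$.
\end{abstract}

\section{Introduction}

A voting rule sees rankings, but the quality of its decision depends on how strongly the voters feel about the outcome. Metric distortion, introduced in \cite{ABP15}, measures what is lost in between. A set $V$ of $n$ voters and a set $C$ of $m$ candidates are placed in a metric space with distance $d$, and each voter ranks nearer candidates above farther ones. The \emph{social cost} of a candidate $a$ is
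$$\SC(a) := \frac1n \sum_{v \in V} d(a, v).$$
A rule picks a winner $j$ from the rankings alone. Its \emph{distortion} is the supremum of $\SC(j)/\min_a \SC(a)$ over all elections with $m$ candidates and all metrics consistent with the rankings.

One purpose of the model is to compare the rules that social choice theory has already produced, and they turn out to differ widely. Plurality and Borda have distortion $2m-1$, every positional scoring rule has distortion $\Omega(\sqrt{\log m})$, the single transferable vote has distortion $O(\log m)$ and $\Omega(\sqrt{\log m})$, and Copeland's rule has distortion $5$ \cite{ABP15,ABE18}. Ranked Pairs and the Schulze rule were once hoped to have distortion $3$. This was refuted in \cite{GKM17}, and \cite{Kem20} showed that both have distortion $\Theta(\sqrt m)$. Rules designed for the model do better. The optimal deterministic distortion is $3$ \cite{GHS20,KK22}. For deterministic rules that use only pairwise vote counts, a sequence of papers \cite{MW19,CRTW25,LW26} has given an upper bound of $1 + 2\sqrt2$ and a lower bound of $3.1828$. See \cite{AFSV21} for a survey.

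This paper is about \emph{Kemeny's rule} \cite{Kem59}, which finds the ranking with the fewest pairwise disagreements with the voters and elects its top candidate. It is the standard method of rank aggregation. It is the maximum likelihood estimator in Condorcet's model of noisy voters \cite{You88}, and it is the only preference function that is neutral, consistent and Condorcet \cite{YL78}. Nevertheless, we know of no previous bound on its distortion that is sublinear in $m$.

A simple example shows why the usual argument does not apply. Copeland's rule has constant distortion because its winner reaches every other candidate by at most two majority victories. Now take an election in which each candidate $a < m$ beats $a+1$ by a margin of $2m^2$ votes, and in every other pair the candidate with the larger label wins by $2$ votes. (Any even margins can be realized \cite{McG53}.) Every ranking other than $(1, 2, \dots, m)$ reverses one of the large margins, so this is the unique Kemeny ranking. Yet its winner needs $m-1$ majority victories to reach candidate $m$, and the bound given by such a chain is linear in its length \cite{Kem20}. Long chains are also the source of the $\Omega(\sqrt m)$ lower bound for Ranked Pairs and Schulze, so one might expect Kemeny's rule to behave similarly.

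\subsection{Our contributions and technical overview}

We show that it does not, and we find its distortion for every number of candidates.

\begin{theorem}\label{thm:main}
For each $m \geq 3$, and for every way of breaking ties, Kemeny's rule on $m$ candidates has distortion exactly
$$D_m := 5 - \frac{8}{m+1}.$$
\end{theorem}

For $m = 2$ the rule is majority voting, which has distortion $3$. Table~\ref{tb:values} lists some other values.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
$m$ & $3$ & $4$ & $5$ & $7$ & $15$ & $79$ & $\infty$ \\
\hline
$D_m$ & $3$ & $3.4$ & $3.666\ldots$ & $4$ & $4.5$ & $4.9$ & $5$
\end{tabular}
\caption{The distortion of Kemeny's rule.}\label{tb:values}
\end{table}

The upper bound uses only one property of a Kemeny ranking: exchanging two adjacent blocks of candidates does not improve it. We call such rankings \emph{block-stable}. In Section~\ref{sec:beyond} we use this to extend the guarantee to committees, to whole rankings and to other cost functions. We also show there that the guarantee can be obtained in polynomial time, although finding a Kemeny ranking is NP-hard \cite{BTT89}. Section~\ref{sec:others} treats the two other classical rules that are defined by closeness to a consensus. Dodgson's rule has distortion at most $37$, a constant we have not tried to optimize, and Young's rule has distortion $\Theta(m)$.

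Our starting point is an idea of Charikar and Ramakrishnan \cite{CR22}, who were studying the best possible randomized rule. They view each consistent metric as a linear constraint, and show that the only constraints that matter come from \emph{biased metrics}. A biased metric is determined by the distances from the optimal candidate to the other candidates. It places each voter as close to the optimum, and as far from the others, as her ranking allows. Slicing these distances at a threshold separates the candidates into a near set and a far set, and this gives one constraint for each cut. The slicing appears in \cite{CR22}, and its integral form is due to \cite{CRWW24}.

In Section~\ref{sec:reframing} we state the cut constraints in a form suited to rankings. A voter \emph{straddles} a candidate $a$ if she places a far candidate weakly above $a$ and a near candidate weakly below $a$. For each fixed $a$, the total length of the thresholds at which she does so is at most twice her distance from the optimum. Each candidate therefore gives a lower bound on the optimal cost. Bounding this cost through an intermediate candidate is in the spirit of \cite{MW19,CRTW25}. The difficulty is that we have to use the same candidate, or the same mixture of candidates, at all thresholds.

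The main new observation is that for a block-stable ranking, the uniform mixture works. Read the ranking from the winner down to the optimum. Whatever the cut is, we see a run of far candidates, then a run of near ones, and so on, ending with a near run. Each far run beats the following near run on average, since otherwise the two could be exchanged. It follows that in every run, the average candidate is straddled by at least half of the voters. This already gives distortion $5$. A closer look at the first two runs gives the exact value (Section~\ref{sec:UB}), and Section~\ref{sec:LB} shows that it is attained.

\section{Preliminaries and notation}

\textbf{Elections.} Each voter $v$ has a strict ranking $\succ_v$ of $C$, and $a \succeq_v b$ means that $a \succ_v b$ or $a = b$. We write $s_{a \succ b}$ for the fraction of voters who prefer $a$ to $b$. Thus $s_{a \succ b} + s_{b \succ a} = 1$ for $a \neq b$.

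\medskip
\noindent\textbf{Metric spaces.} The distance $d$ on $V \cup C$ is nonnegative and symmetric and satisfies the triangle inequality. Distinct voters or candidates may be at distance $0$. We say that $d$ is \emph{consistent} with the election if $a \succ_v b$ implies $d(a, v) \leq d(b, v)$. All metrics below are consistent. We prove upper bounds in the form $\SC(j) \leq D \cdot \SC(o)$, which also covers the case $\SC(o) = 0$.

\medskip
\noindent\textbf{Kemeny rankings.} The \emph{Kemeny score} of a ranking $\sigma$ of $C$ is
$$K(\sigma) := \sum_{a \text{ before } b \text{ in } \sigma} s_{b \succ a}.$$
A \emph{Kemeny ranking} minimizes this score, and Kemeny's rule elects the first candidate of such a ranking. A \emph{block} of $\sigma$ is a nonempty set of candidates in consecutive positions.

\begin{definition}
A ranking is \emph{block-stable} if, whenever a block $A$ is immediately followed by a block $B$,
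\begin{equation}\label{eq:stable}
\sum_{a \in A} \sum_{b \in B} s_{a \succ b} \geq \frac{|A|\,|B|}{2}.
\end{equation}
\end{definition}

Exchanging $A$ and $B$, while keeping the order inside each, changes the score by $\sum_{a \in A}\sum_{b \in B} (2 s_{a \succ b} - 1)$. Hence every Kemeny ranking is block-stable. Local conditions of this kind are a standard tool in the study of median orders \cite{HT00}. The case $|A| = |B| = 1$ is the local Kemeny optimality of \cite{DKNS01}.

\section{Reframing the problem}\label{sec:reframing}

Fix two distinct candidates $j$ and $o$. We think of $j$ as the winner and $o$ as the optimum, but we do not assume that $o$ is optimal. Let $x_a := d(a, o)$ for each candidate $a$. The next lemma contains the two inequalities behind the reduction to biased metrics in \cite{CR22}. We include the short proof.

\begin{lemma}[\cite{CR22}]\label{lem:biased}
If $b \succeq_v b'$, then
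$$x_b - x_{b'} \leq 2 d(o, v) \qquad \text{and} \qquad d(b, v) - d(o, v) \leq x_{b'}.$$
\end{lemma}

\begin{proof}
We have $d(b, v) \leq d(b', v) \leq x_{b'} + d(o, v)$, which is the second inequality. Combining it with $x_b \leq d(b, v) + d(o, v)$ gives the first.
\end{proof}

We now turn these inequalities into statements about cuts.

\begin{definition}
Let $I \subseteq C$. Call the candidates in $I$ \emph{near} and the others \emph{far}. A voter $v$ \emph{straddles} a candidate $a$ if there are a far candidate $b$ and a near candidate $b'$ with $b \succeq_v a \succeq_v b'$. Let $\theta_a(I)$ be the fraction of voters who straddle $a$.
\end{definition}

A voter who prefers a far candidate $b$ to a near candidate $b'$ straddles both of them. Therefore
\begin{equation}\label{eq:edge}
s_{b \succ b'} \leq \min\big(\theta_b(I),\, \theta_{b'}(I)\big) \qquad \text{for all } b \notin I,\ b' \in I.
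\end{equation}
The quantities $\theta_a(I)$ depend only on the rankings. The metric enters through its level sets
$$I_t := \{a \in C : x_a \leq t\}.$$
For $0 \leq t < x_j$, the set $I_t$ contains $o$ and does not contain $j$.

\begin{proposition}\label{prop:cuts}
For every candidate $a$,
\begin{equation}\label{eq:cost}
\int_0^{x_j} \theta_a(I_t)\, dt \leq 2\SC(o).
\end{equation}
Moreover,
\begin{equation}\label{eq:gain}
\SC(j) - \SC(o) \leq \int_0^{x_j} \big(1 - \theta_j(I_t)\big)\, dt.
\end{equation}
\end{proposition}

\begin{proof}
For a voter $v$ and a candidate $a$, define
$$\hi_v(a) := \max_{b \succeq_v a} x_b \qquad \text{and} \qquad \lo_v(a) := \min_{a \succeq_v b'} x_{b'}.$$
Then $\lo_v(a) \leq x_a \leq \hi_v(a)$, and $v$ straddles $a$ with respect to $I_t$ exactly when $\lo_v(a) \leq t < \hi_v(a)$. If $b$ and $b'$ attain the maximum and the minimum, then $b \succeq_v b'$ by transitivity. By Lemma~\ref{lem:biased}, this interval of thresholds has length at most $2d(o, v)$. Averaging over the voters gives (\ref{eq:cost}).

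For $0 \leq t < x_j$ we always have $t < \hi_v(j)$, so $v$ fails to straddle $j$ exactly when $t < \lo_v(j)$. Since $\lo_v(j) \leq x_j$, the right side of (\ref{eq:gain}) equals the average of $\lo_v(j)$ over the voters. Finally, the second inequality of Lemma~\ref{lem:biased} gives $d(j, v) - d(o, v) \leq \lo_v(j)$.
\end{proof}

To bound $\SC(j)/\SC(o)$, it now suffices to bound $1 - \theta_j(I)$ by a nonnegative combination of the $\theta_a(I)$, with coefficients that do not depend on the cut $I$.

\section{Lower bound}\label{sec:LB}

In this section we show that the distortion is at least $D_m$. The election is a version of the three-ballot example used for Copeland's rule in \cite{ABP15}, with one candidate cloned and the proportions changed. The metric is the $(0,1,2,3)$-metric of \cite{CR22} that favors candidate $m$.

Let $m \geq 3$, $C = \{1, \dots, m\}$, $H = \{2, \dots, m-1\}$ and $\sigma = (1, 2, \dots, m)$. There are $2m$ voters, with the following rankings and distances.

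\begin{center}
\begin{tabular}{l|c|ccc}
Ranking & Number of voters & Distance to $1$ & Distance to $h \in H$ & Distance to $m$ \\
\hline
$(m, 1, 2, \dots, m-1)$ & $m-1$ & $2$ & $2$ & $0$ \\
$(2, \dots, m-1, m, 1)$ & $m-1$ & $3$ & $1$ & $1$ \\
$(1, 2, \dots, m)$ & $2$ & $1$ & $1$ & $1$
\end{tabular}
\end{center}

The distances are consistent with the rankings. To see that they come from a metric, take a cycle $p_1 p_2 p_3 p_4$ with unit edges, and join a fifth point $p_5$ to $p_4$ by a unit edge. Put candidate $m$ at $p_1$, all of $H$ at $p_3$, and candidate $1$ at $p_5$. Put the three groups of voters at $p_1$, $p_2$ and $p_4$ respectively, and use shortest path distances.

\begin{lemma}\label{lem:iskemeny}
In this election, $\sigma$ is a Kemeny ranking.
\end{lemma}

\begin{proof}
For each $h \in H$ we have $s_{1 \succ h} = s_{h \succ m} = \frac{m+1}{2m}$, and also $s_{1 \succ m} = \frac1m$. Pairs inside $H$ contribute $0$ to the score of $\sigma$, and a nonnegative amount to any other score. In any ranking, the two pairs $\{1, h\}$ and $\{h, m\}$ together contribute
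\begin{itemize}[nosep]
\item $\frac{m-1}{m}$, if the three candidates appear in the order $1, h, m$;
\item $\frac{m+1}{m}$, if they appear in the order $m, h, 1$;
\item $1$, if $h$ is above both $1$ and $m$, or below both.
\end{itemize}
So a ranking with $1$ above $m$ has score at least
$$(m-2)\cdot\frac{m-1}{m} + \frac{m-1}{m} = \frac{(m-1)^2}{m},$$
with equality for $\sigma$. A ranking with $m$ above $1$ has score at least $(m-2) + \frac1m$, which is also $\frac{(m-1)^2}{m}$.
\end{proof}

To remove the ties, take $q$ copies of every voter, and add one more voter at $p_4$ with ranking $\sigma$. The ranking $\sigma$ minimizes the number of disagreements with the copies by Lemma~\ref{lem:iskemeny}, and it is the only ranking that has no disagreement with the new voter. It is therefore the unique Kemeny ranking, and candidate $1$ wins. From the table,
$$\frac{\SC(1)}{\SC(m)} = \frac{q(5m-3) + 1}{q(m+1) + 1}.$$
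As $q \to \infty$ this tends to $\frac{5m-3}{m+1} = D_m$, which proves the lower bound in Theorem~\ref{thm:main}.

\section{Matching upper bound}\label{sec:UB}

We will prove the following stronger statement.

\begin{theorem}\label{thm:pairs}
Suppose that $j$ comes before $o$ in a block-stable ranking. Let $\ell \geq 2$ be the number of candidates in the block that starts at $j$ and ends at $o$. Then in every consistent metric,
$$d(j, o) \leq 4\SC(o) \qquad \text{and} \qquad \SC(j) \leq \max\left(3,\ 5 - \frac{8}{\ell+1}\right)\SC(o).$$
\end{theorem}

The factor is nondecreasing in $\ell$, and it equals $D_m$ when $\ell = m \geq 3$. Taking $j$ to be the first candidate of a Kemeny ranking therefore completes the proof of Theorem~\ref{thm:main}.

Delete all candidates outside the block from $j$ to $o$. This preserves the social costs and pairwise fractions of those who remain, and the remaining ranking is block-stable. So for the rest of this section we assume that the candidates are $1, \dots, \ell$, that the ranking is $(1, \dots, \ell)$, and that $j = 1$ and $o = \ell$. A \emph{cut} is a set $I$ of candidates with $\ell \in I$ and $1 \notin I$. When the cut is fixed we write $\theta_a$ for $\theta_a(I)$.

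The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item For every cut, the average of the $\theta_a$ is at least $\frac12$. This gives the bound on $d(j, o)$, and hence distortion $5$.
\item At least a $\frac1\ell$ fraction of the voters prefer $j$ to $o$.
\item If few voters straddle $j$, then other candidates must be straddled more often. Together with the second step, this gives the exact bound.
\end{enumerate}

\subsection{Runs of far and near candidates}

Fix a cut $I$, and divide the ranking into maximal blocks whose members are all far or all near. We call these blocks \emph{runs}. The first candidate is far and the last is near, so the runs are
$$F_1, N_1, F_2, N_2, \dots, F_r, N_r$$
for some $r \geq 1$, where each $F_k$ is far and each $N_k$ is near.

\begin{lemma}\label{lem:runs}
Every run $R$ satisfies $\sum_{a \in R} \theta_a \geq |R|/2$. In particular, $\sum_{a=1}^\ell \theta_a \geq \ell/2$.
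\end{lemma}

\begin{proof}
Apply (\ref{eq:stable}) to $F_k$ and $N_k$, and then apply (\ref{eq:edge}) to each term. We get
$$\frac{|F_k|\,|N_k|}{2} \leq \sum_{b \in F_k}\sum_{b' \in N_k} s_{b \succ b'} \leq \min\Big(|N_k| \sum_{b \in F_k} \theta_b,\ \ |F_k| \sum_{b' \in N_k} \theta_{b'}\Big).$$
This proves the claim for both $F_k$ and $N_k$. The runs partition the candidates.
\end{proof}

\subsection{Support for the winner}

\begin{lemma}\label{lem:support}
We have $s_{1 \succ \ell} \geq \frac1\ell$. Consequently, $\theta_1 \geq \frac1\ell$ for every cut.
\end{lemma}

\begin{proof}
Apply (\ref{eq:stable}) to the blocks $\{1\}$ and $\{2, \dots, \ell\}$, and also to the blocks $\{1, \dots, \ell-1\}$ and $\{\ell\}$. Adding the two inequalities gives
$$2 s_{1 \succ \ell} + \sum_{a=2}^{\ell-1} \big(s_{1 \succ a} + s_{a \succ \ell}\big) \geq \ell - 1.$$
A voter who prefers $1$ to $a$ and $a$ to $\ell$ also prefers $1$ to $\ell$, so $s_{1 \succ a} + s_{a \succ \ell} \leq 1 + s_{1 \succ \ell}$. The left side is thus at most $\ell \cdot s_{1 \succ \ell} + \ell - 2$, which proves the first claim. The second follows from (\ref{eq:edge}).
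\end{proof}

\subsection{The cut inequality}

\begin{lemma}\label{lem:cut}
If $\ell \geq 3$, then for every cut,
$$(\ell + 1)(1 - \theta_1) \leq 2 \sum_{a=2}^{\ell} \theta_a.$$
\end{lemma}

\begin{proof}
Write $\gamma := \theta_1$ and $\Sigma := \sum_{a=2}^\ell \theta_a$. We split into two cases.

\medskip
\noindent\textbf{Case I.} $\gamma \geq \frac12$.

Lemma~\ref{lem:runs} gives $2\Sigma \geq \ell - 2\gamma$. Hence
$$2\Sigma - (\ell+1)(1 - \gamma) \geq (\ell - 1)\gamma - 1 \geq 0,$$
where the last step uses $\ell \geq 3$.

\medskip
\noindent\textbf{Case II.} $\gamma < \frac12$.

Let $f := |F_1|$. If $f = 1$, then $F_1 = \{1\}$, and Lemma~\ref{lem:runs} would give $\gamma \geq \frac12$. So $2 \leq f \leq \ell - 1$. We apply (\ref{eq:stable}) to $F_1$ and $N_1$ again. For each $b' \in N_1$, we use (\ref{eq:edge}) to bound $s_{1 \succ b'}$ by $\gamma$, and to bound $s_{b \succ b'}$ by $\theta_{b'}$ for the other $f - 1$ members $b$ of $F_1$. This gives
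$$\frac{f\,|N_1|}{2} \leq \gamma\,|N_1| + (f-1) \sum_{b' \in N_1} \theta_{b'}.$$
Rearranging, and using $|N_1| \geq 1$, $f - 1 \leq \ell - 2$ and $\gamma < \frac12$, we obtain
$$\sum_{b' \in N_1} \theta_{b'} \geq |N_1|\left(\frac12 + \frac{\frac12 - \gamma}{f-1}\right) \geq \frac{|N_1|}{2} + \frac{\frac12 - \gamma}{\ell - 2}.$$
Use this bound for $N_1$, and Lemma~\ref{lem:runs} for all the other runs. After subtracting $\theta_1 = \gamma$ we have
$$2\Sigma \geq \ell - 2\gamma + \frac{1 - 2\gamma}{\ell - 2}.$$
Therefore
$$2\Sigma - (\ell+1)(1-\gamma) \geq (\ell-1)\gamma - 1 + \frac{1 - 2\gamma}{\ell-2} = \frac{(\ell-3)(\ell\gamma - 1)}{\ell-2},$$
and this is nonnegative by Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $x_a = d(a, \ell)$. For $0 \leq t < x_1$ the level set $I_t$ is a cut. By Lemma~\ref{lem:runs} and (\ref{eq:cost}),
$$\frac{\ell}{2}\, x_1 \leq \sum_{a=1}^{\ell} \int_0^{x_1} \theta_a(I_t)\, dt \leq 2\ell \SC(\ell),$$
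so $d(1, \ell) \leq 4\SC(\ell)$.

If $\ell \geq 3$, then (\ref{eq:gain}), Lemma~\ref{lem:cut} and (\ref{eq:cost}) give
$$\SC(1) - \SC(\ell) \leq \int_0^{x_1} \big(1 - \theta_1(I_t)\big)\, dt \leq \frac{2}{\ell+1} \sum_{a=2}^{\ell} \int_0^{x_1} \theta_a(I_t)\, dt \leq \frac{4(\ell-1)}{\ell+1} \SC(\ell).$$
Since $1 + \frac{4(\ell-1)}{\ell+1} = 5 - \frac{8}{\ell+1}$, this is the desired bound.

If $\ell = 2$, both runs are single candidates, so $1 - \theta_1 \leq \frac12 \leq \theta_2$ by Lemma~\ref{lem:runs}. Then (\ref{eq:gain}) and (\ref{eq:cost}) give $\SC(1) - \SC(2) \leq 2\SC(2)$.
\end{proof}

\section{Beyond the winner}\label{sec:beyond}

Theorem~\ref{thm:pairs} concerns every pair in the ranking and uses only block stability. Here are three consequences. Throughout, $m \geq 3$.

The first is that every prefix of the ranking is a good committee, when the cost of a committee is the sum of the costs of its members.

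\begin{corollary}\label{cor:prefix}
Let $\sigma = (\sigma_1, \dots, \sigma_m)$ be block-stable, and let $w_1 \geq \dots \geq w_m \geq 0$. For every ranking $\tau$ and every consistent metric,
$$\sum_{k=1}^m w_k \SC(\sigma_k) \leq D_m \sum_{k=1}^m w_k \SC(\tau_k).$$
\end{corollary}

\begin{proof}
The vector $w$ is a nonnegative combination of vectors of the form $(1, \dots, 1, 0, \dots, 0)$. So it suffices to compare the set $A$ of the first $k$ candidates of $\sigma$ with an arbitrary set $B$ of $k$ candidates. Pair the members of $A \setminus B$ with those of $B \setminus A$. In each pair the member of $A$ comes first in $\sigma$, so Theorem~\ref{thm:pairs} applies. Members of $A \cap B$ contribute equally to both costs.
\end{proof}

The second is that the winner is good for other objectives at the same time. These include the maximum distance and the sum of the $k$ largest distances, for which \cite{GKM17} proved the same factor for Copeland's rule. Write $\mathbf{d}_a$ for the vector $(d(a, v))_{v \in V}$.

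\begin{corollary}
Let $j$ be the first candidate of a block-stable ranking. For every monotone norm on $\mathbb{R}^V$ that is invariant under permuting coordinates, and every candidate $o$, we have $\|\mathbf{d}_j\| \leq 5\|\mathbf{d}_o\|$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pairs}, $\mathbf{d}_j \leq \mathbf{d}_o + 4\SC(o)\mathbf{1}$ in each coordinate. The vector $\SC(o)\mathbf{1}$ is the average of all permutations of $\mathbf{d}_o$, so its norm is at most $\|\mathbf{d}_o\|$.
\end{proof}

The third is that these guarantees do not require solving an NP-hard problem.

\begin{corollary}
Given any ranking, one can find in polynomial time a block-stable ranking whose Kemeny score is no larger. Its first candidate has distortion at most $D_m$.
\end{corollary}

\begin{proof}
While some pair of adjacent blocks violates (\ref{eq:stable}), exchange them. There are $O(m^3)$ pairs to check. Each exchange decreases $nK(\sigma)$, which is an integer between $0$ and $n\binom m2$.
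\end{proof}

In particular, this step can be added to any approximation algorithm for the Kemeny score without harming its approximation ratio.

\section{Dodgson's and Young's rules}\label{sec:others}

A \emph{Condorcet winner} is a candidate who is preferred to each other candidate by a strict majority. Dodgson's rule \cite{Dod76} elects a candidate who can be made a Condorcet winner with the fewest swaps of adjacent candidates in the voters' rankings. Young's rule \cite{You77} elects a candidate who is a Condorcet winner for a subset of the voters that is as large as possible. Despite the similar definitions, the two behave very differently.

\begin{theorem}\label{thm:dodgson}
Dodgson's rule has distortion at most $37$.
\end{theorem}

\begin{proof}
Let $j$ be the winner, let $o$ be any candidate, and let $x_a = d(a, o)$. Fix any $\rho > 6\SC(o)$. We will show that $x_j \leq 6\rho$. This gives $x_j \leq 36\SC(o)$, and hence $\SC(j) \leq \SC(o) + x_j \leq 37\SC(o)$.

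Call a voter \emph{close} if $d(o, v) \leq \rho$. By Markov's inequality, fewer than $n/6$ voters are not close. Let $h := \lfloor n/2 \rfloor + 1$, and fix a set of $h$ close voters. By Lemma~\ref{lem:biased}, a close voter can prefer $b$ to $b'$ only if $x_b \leq x_{b'} + 2\rho$. Consider the level sets $P := I_{2\rho}$ and $Q := I_{4\rho}$.

Any candidate becomes a Condorcet winner when moved to the top of the $h$ chosen rankings. In these rankings only members of $P$ can be above $o$, so for $o$ this takes at most $h|P|$ swaps. Also, only members of $Q$ can be above a member of $P$, so all of $P$ lies in the first $|Q|$ positions. The members of $P$ therefore have, on average, at most $|Q| - |P|/2$ candidates above them, and one of them needs at most $h(|Q| - |P|/2)$ swaps. So some candidate needs at most
$$h \cdot \min\big(|P|,\ |Q| - |P|/2\big) \leq \tfrac23\, h|Q|$$
swaps.

Now suppose that $x_j > 6\rho$. Then every close voter prefers all of $Q$ to $j$. To become a Condorcet winner, $j$ must overtake each member of $Q$ in more than $h - n/6 > \frac23 h$ rankings. Each swap reverses one pair in one ranking, so $j$ needs more than $\frac23 h|Q|$ swaps. This contradicts the choice of $j$.
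\end{proof}

\begin{theorem}
For $m \geq 4$, Young's rule has distortion at least $m - 2$ and at most $4m + 1$.
\end{theorem}

\begin{proof}
Some candidate is ranked first by at least $n/m$ voters, and is a Condorcet winner for those voters. So the winner $j$ is a Condorcet winner for at least $n/m$ voters, and $s_{j \succ o} \geq \frac{1}{2m}$ for every $o \neq j$. By Lemma~\ref{lem:biased}, each voter who prefers $j$ to $o$ has $d(j, o) \leq 2d(o, v)$. Hence $d(j, o) \leq 4m\SC(o)$, which gives the upper bound.

For the lower bound, work on the real line. Put $j$ at $2$ and the other $m - 1$ candidates at $0$, and fix a cyclic order of those $m-1$. For each of the $m - 1$ cyclic shifts, create $m - 3$ voters at $0$ who rank $j$ last, and $2$ voters at $1$ who rank $j$ first. All of these voters order the other candidates according to the shift.

Candidate $j$ is a Condorcet winner for the $2(m-1)$ voters at $1$. Any other candidate is preferred to its cyclic predecessor by only $m - 1$ voters, so it can be a Condorcet winner only for sets of fewer than $2(m-1)$ voters. Thus $j$ is the unique winner. Its cost exceeds that of the other candidates by a factor of $\frac{2(m-3) + 2}{2} = m - 2$.
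\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} settles the distortion of Kemeny's rule. It does not improve the best bounds for rules that use only pairwise vote counts \cite{CRTW25,LW26}, since $D_m$ tends to $5$. However, the proof differs from the usual one for such rules. It does not look for a short path from the winner to the optimum. It averages over all the candidates between them, with weights that come from a global objective. This suggests varying the objective.

\begin{question}
Let $\varphi$ be increasing, and rank the candidates so as to minimize $\sum_{a \text{ before } b} \varphi(s_{b \succ a})$. How small can the distortion of the first candidate be made by choosing $\varphi$?
\end{question}

Lemma~\ref{lem:runs} exchanges blocks of arbitrary sizes. A common local search for the Kemeny score moves only one candidate at a time, which guarantees (\ref{eq:stable}) only when one of the two blocks is a single candidate. The proof of Lemma~\ref{lem:support} still applies to such rankings and gives distortion $O(m)$, but the proof of Lemma~\ref{lem:runs} does not.

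\begin{question}
Is the distortion still bounded by a constant if the ranking is only required to be optimal under moving a single candidate?
\end{question}

Finally, Theorem~\ref{thm:dodgson} shows that the distortion of Dodgson's rule is bounded, but we have not determined its value. The proof uses Markov's inequality at a single radius. An argument that integrates over all thresholds, as in Proposition~\ref{prop:cuts}, may give a much smaller constant.

\end{document}
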